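\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\sShv}{\Delta^{op}\mathcal{S}hv(T)}
\newcommand{\haut}{\operatorname{hAut}_\bullet}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Prin}{\operatorname{Prin}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Classifying Fibrations of Simplicial Sheaves]
{Classifying Fibrations of Simplicial Sheaves\\ by Extension of Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wendt's classification of locally trivial
fibrations of simplicial sheaves. The classifying maps of a fibration are
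obtained as sections of one trivial fibration over its base. This yields the
pointed and the unpointed classification together, on any site, from the
basic properties of the injective model structure.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is Wendt's classification of fibrations of
simplicial sheaves \cite{Wen}. It has two ancestors in topology. Allaud
\cite{All} used Brown representability to classify rooted fibrations, in
which the fibre over the base point is identified with a given space $F$.
Stasheff \cite{Sta} and May \cite{May} classified unrooted fibrations by the
classifying space of the monoid of self-equivalences of $F$. Wendt extends
the two results separately. Both of his proofs rest on Rezk's homotopy
distributivity \cite{Rez}. The first also needs a representability theorem,
and the second needs homotopy coherent transition functions on
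hypercoverings.

Two observations allow us to do without these tools. First, \emph{the bar
construction is trivial over every simplex}, by an explicit formula. This
leads to a fibration $W\to B$ whose associated principal fibration has
contractible total space. Second, \emph{classifying maps are sections}. For a
fibration $E\to X$, the pairs consisting of a map $f:X\to B$ and an
equivalence $E\to f^\ast W$ are the sections of a fibration $C(E)\to X$.
Whether this is a trivial fibration is a local question, so it suffices to
treat $E=X\times F$, where it is the contractibility just mentioned. The
lifting axiom then gives existence and uniqueness of classifying maps, with
or without a base point.

We obtain the following theorem.

\begin{mainthm}\label{thm:main}
Let $T$ be a site and $F$ a simplicial sheaf on $T$. Let $\haut(F)$ be the
monoid of homotopy self-equivalences of (a fibrant model of) $F$.
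\begin{enumerate}[(i)]
\item For every pointed simplicial sheaf $X$, the rooted equivalence classes
of locally trivial fibre sequences $F\to E\to X$ are in natural bijection
with the morphisms $X\to B(\ast,\haut(F),\ast)$ in the pointed homotopy
category.
\item For every simplicial sheaf $X$, the equivalence classes of locally
trivial morphisms $E\to X$ with fibre $F$ are in natural bijection with the
morphisms $X\to B(\ast,\haut(F),\ast)$ in the unpointed homotopy category.
\end{enumerate}
\end{mainthm}

This is \cite[Theorem 1]{Wen}, except that (i) no longer assumes compact
generation and identifies the space $B^fF$ of that theorem with the bar
construction. The site need not have enough points. Both parts are cases of
Theorem~\ref{thm:classify}. Beyond elementary sheaf theory and homotopical
algebra, we use only the facts on the model structure listed in
Theorem~\ref{thm:model}.

The shortest earlier proof of (ii) that we know is due to Nikolaus, Schreiber
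and Stevenson \cite{NSS}, who classify fibre bundles in any $\infty$-topos.
It uses object classifiers \cite[Theorem 6.1.6.8]{Lur} and the delooping of
group objects. To recover (ii) from it, one must also know that simplicial
sheaves present an $\infty$-topos, and compare the bar construction with the
abstract delooping. None of this theory is needed here. The only statement of
descent type that we use is Lemma~\ref{lem:fibre}, which we prove directly.

The ideas combined in our proof have the following sources. Recognizing a
universal bundle by contractibility goes back to Steenrod \cite{Ste}. The
argument by sections of a functional bundle was used by Dold \cite{Dol} and,
for fibrations of spaces, by Booth, Heath and Piccinini \cite{BHP}. Objects
of equivalences are familiar from Voevodsky's work on univalence, cf.\
\cite{KL,Shu}, and van den Berg and Moerdijk \cite{BM} obtain univalent Kan
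fibrations from bar constructions. Lemma~\ref{lem:fibre} is a form of
Quillen's Theorem~B. Its reduction to horns follows Moerdijk \cite{Moe} and
Moerdijk and Nuiten \cite{MN}, who also use a bisimplicial version of the map
in Lemma~\ref{lem:simplex}. We replace their bisimplicial homotopy theory by
one pushout square, similar to the mapping simplices of
\cite[Section 3.2.2]{Lur}. Our contribution is to show that these elementary
arguments suffice for the whole theorem on an arbitrary site.

\emph{Structure of the Paper:} Section~\ref{sec:equiv} constructs the sheaf
of equivalences between two fibrations, and Section~\ref{sec:prelim} sets up
the classification problem. The fibration $W\to B$ is built in
Section~\ref{sec:bar} and shown to be universal in
Section~\ref{sec:sections}.

\section{Fibrewise Equivalences of Simplicial Sheaves}
\label{sec:equiv}

\subsection{Recollection on the Model Structure}

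Let $\sShv$ be the category of simplicial sheaves on a small site $T$. It is
a topos, so its slices are cartesian closed and base change preserves
colimits. We identify $U\in T$ with its associated sheaf. A \emph{simplex} of
$X$ is a map $U\times\Delta^n\to X$, and $\pi_0X$ is the sheaf associated to
$U\mapsto\pi_0(X(U))$. For an object $E$ or a morphism $f$ over $X$, we write
$E_Z$ and $f_Z$ for the base change along $Z\to X$. In particular, $E_\ast$
is the fibre over a base point.

\begin{theorem}\label{thm:model}
\begin{enumerate}[(i)]
\item $\sShv$ is a proper simplicial model category. The cofibrations are the
monomorphisms. The weak equivalences are the maps inducing isomorphisms on
$\pi_0$ and on the sheaves of homotopy groups at all local base points.
\item A map is a weak equivalence if every lifting problem of an inclusion
$U\times\partial\Delta^n\to U\times\Delta^n$, $n\geq 0$, against it can be
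solved on the members of a covering of $U$.
\item The pullback of a weak equivalence along a sectionwise Kan fibration is
a weak equivalence.
\end{enumerate}
\end{theorem}

Part (i) is due to Joyal and Jardine, cf.\ \cite{Jar87,Jar96}. For (ii) see
\cite[Proposition 7.2]{DI}, and for (iii) see \cite[Section 7]{DI} or
\cite[Section 2]{MN}. When there are enough points, (ii) and (iii) are
immediate on stalks.

The horn inclusions $U\times\Lambda^n_k\to U\times\Delta^n$ are trivial
cofibrations, so every fibration is a sectionwise Kan fibration. We record
three consequences of (i).

\begin{enumerate}
\item[(F1)] \emph{A weak equivalence between fibrations over $X$ is a
homotopy equivalence over $X$, and so remains a weak equivalence after any
base change.} Indeed, fibrations are fibrant and cofibrant objects over $X$.
\item[(F2)] \emph{If $f$ is a map between fibrations over $X$ and $Z'\to Z$
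is a weak equivalence over $X$, then $f_{Z'}$ is a weak equivalence if and
only if $f_Z$ is.} This follows from right properness and 2-out-of-3.
\item[(F3)] \emph{If a fibration is an epimorphism on $\pi_0$, then it is an
epimorphism, i.e.\ every simplex of the base lifts locally.} Indeed, a Kan
fibration maps onto each component that it meets.
\end{enumerate}

\subsection{Locality of Equivalences}

\begin{lemma}\label{lem:local}
Let $f:D\to E$ be a map between fibrations over $X$, and let $Z\to X$ be an
epimorphism on $\pi_0$. If $f_Z$ is a weak equivalence, then so is $f$.
\end{lemma}

\begin{proof}
Factor both $f$ and $Z\to X$ as a weak equivalence followed by a fibration.
By (F1) and (F2), we may then assume that both maps are fibrations. Consider
a lifting problem of $U\times\partial\Delta^n\to U\times\Delta^n$ against
$f$. By (F3), the simplex $U\times\Delta^n\to E\to X$ lifts locally to $Z$.
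So the problem factors locally through the trivial fibration $f_Z$, where it
can be solved. Now apply Theorem~\ref{thm:model}(ii).
\end{proof}

\subsection{The Sheaf of Equivalences}

\begin{lemma}\label{lem:eq}
Let $D$ and $E$ be fibrations over $X$.
\begin{enumerate}[(i)]
\item There is a fibration $\Eq_X(D,E)\to X$ such that the lifts of any map
$Z\to X$ correspond naturally to the weak equivalences $D_Z\to E_Z$ over $Z$.
In particular, its formation commutes with base change.
\item A weak equivalence of fibrations over $X$, in either variable, induces
a weak equivalence on $\Eq_X(D,E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H\to X$ be the internal Hom from $D$ to $E$ in the slice over $X$.
The functor $-\times_XD$ preserves trivial cofibrations by right properness,
so $H\to X$ is a fibration by adjunction. Let $u:D_H\to E_H$ be the universal
map. Let $S$ be the coproduct of all simplices of $H$ over which $u$ is a
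weak equivalence, and let $H'\subseteq H$ be the image of $S$.

All objects are cofibrant, so $u_S$, being a coproduct of weak equivalences,
is a weak equivalence. By Lemma~\ref{lem:local}, so is $u_{H'}$. Thus, by
(F1), $u_Z$ is a weak equivalence whenever $Z\to H$ factors through $H'$.
Conversely, if $u_Z$ is a weak equivalence, then all simplices of $Z$ map to
$H'$, again by (F1). Hence $\Eq_X(D,E)=H'$ has the stated universal property.
By (F2), the inclusion $H'\to H$ has the right lifting property for trivial
cofibrations. So $H'\to X$ is a fibration.

(ii) A homotopy over $X$ between two weak equivalences of fibrations is, by
(F2), a weak equivalence over $X\times\Delta^1$. Composition with it is a
homotopy between the two induced maps on $\Eq_X$. Therefore homotopy
equivalences over $X$ induce homotopy equivalences, and (F1) gives the claim.
\end{proof}

\section{Preliminaries on Locally Trivial Fibrations}
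\label{sec:prelim}

\subsection{Local Triviality and Roots}

From now on $F$ is a fibrant simplicial sheaf. The general case is reduced to
this one at the end of Section~\ref{sec:sections}. The monoid of homotopy
self-equivalences \cite[Definition 5.5]{Wen} and the principal fibration
associated to a fibration $E\to X$ are
\[
G=\haut(F)=\Eq_\ast(F,F),\qquad \Prin(E)=\Eq_X(X\times F,E).
\]

\begin{definition}[{cf.\ \cite[Definition 3.5]{Wen}}]\label{def:loctriv}
A fibration $E\to X$ is \emph{locally trivial with fibre $F$} if every
simplex $U\times\Delta^n\to X$ admits a covering $\{U_i\to U\}$ such that
$E_{U_i\times\Delta^n}$ and $U_i\times\Delta^n\times F$ are weakly equivalent
over $U_i\times\Delta^n$. An arbitrary morphism is locally trivial if its
replacement by a fibration is.
\end{definition}

Weakly equivalent fibrations are joined by a single weak equivalence. So the
condition says exactly that $\Prin(E)\to X$ is an epimorphism. It is stable
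under base change.

\begin{definition}\label{def:root}
Let $A\subseteq X$. An \emph{$A$-rooted fibration} is a locally trivial
fibration $E\to X$ with fibre $F$, together with a weak equivalence
$r:A\times F\to E_A$ over $A$. We call $(E,r)$ and $(E',r')$
\emph{equivalent} if there is a weak equivalence $e:E\to E'$ over $X$ such
that $e_Ar$ and $r'$ are homotopic over $A$. By (F1) this is an equivalence
relation. The collection of classes is denoted by $\mathcal H(X,A;F)$.
\end{definition}

\subsection{Comparison of Definitions}

This subsection only matches Definition~\ref{def:root} with the language of
\cite{Wen}. For $A=\ast$, the objects are the locally trivial fibre sequences
$F\to E\to X$, represented by fibrations as in \cite[Remark 4.2]{Wen}. The
relation is Allaud's rooted equivalence, to which that remark refers. If $F$
is pointed, then $r$ makes $E$ pointed, and part (i) below shows that it does
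not matter whether equivalences are required to be pointed. Part (ii) shows
that $\mathcal H(X,\emptyset;F)$ is the collection $\mathcal H(X,F)$ of
\cite[Definition 5.1]{Wen}.

\begin{lemma}\label{lem:compare}
\begin{enumerate}[(i)]
\item Equivalent $\ast$-rooted fibrations are joined by weak equivalences
$E\leftarrow\bar E\to E'$ of fibrations which commute strictly with the maps
from $F$ and to $X$.
\item Two fibrations $p:E\to X$ and $p':E'\to X$ are weakly equivalent over
$X$ if and only if $p'\alpha=p$ for an isomorphism $\alpha$ in the homotopy
category.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Factor $F\to E$ as a cofibration $F\to\bar E$ followed by a trivial
fibration $t$. The homotopy from $er$ to $r'$ extends to a homotopy
$\bar E\times\Delta^1\to E'$ over $X$ starting at $et$. Take $t$ and the end
of this homotopy.

(ii) Only sufficiency needs proof. Choose a weak equivalence $X\to\hat X$
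with $\hat X$ fibrant, and factor $E'\to\hat X$ as a weak equivalence
$E'\to\hat E$ followed by a fibration. Then $\alpha$ is represented by a weak
equivalence $E\to\hat E$. By homotopy lifting, it can be chosen over
$\hat X$. By right properness, $E\to\hat E_X\leftarrow E'$ are weak
equivalences over $X$.
\end{proof}

We have made two conventions explicit: local triviality is tested on a
fibration, and the homotopy between roots stays in the fibre. The wording of
\cite[Definitions 3.5 and 4.1]{Wen} could be read without them, but both are
necessary already for simplicial sets.

\begin{example}
Let $F=\{0,1\}$, and let $E\to\Delta^1/\partial\Delta^1$ be the mapping torus
of a constant map $F\to F$. Its strict pullback to any simplex has two
contractible components. But the map itself is a weak equivalence, so it is
not equivalent to a double covering.
\end{example}

\begin{example}
Suppose that fibre sequences were identified whenever they are isomorphic as
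diagrams in the homotopy category, by the identity on $F$ and $X$ and
compatibly with the $\Omega X$-actions. Then pullback of classes would not be
defined, so there would be no functor to represent.

To see this, let $K=K(\mathbb Z,2)$, let $S$ be the $2$-torus, and let
$x,y\in H^2(K\times S)$ come from generators on the two factors. Let $E$ and
$E'$ be the principal fibrations over $X=K\times S$ with fibre
$F=\Omega K\times\Omega K$ and classes $(x,y)$ and $(x+y,y)$. Denote the
fibre inclusions by $i$ and $i'$. The shear $\phi(a,b)=(a+b,b)$ induces an
isomorphism $e:E\to E'$ over $X$ with $ei=i'\phi$. Now $E=PK\times y^\ast PK$
and the path space $PK$ is contractible, so $i\simeq i\phi^{-1}$ and hence
$ei\simeq i'$. The actions agree since $\Omega y$ is null. Thus $E$ and $E'$
would be identified. Their restrictions to $S$ would not be, because the
kernels of $H_1(F)\to H_1(E_S)$ and $H_1(F)\to H_1(E'_S)$ are generated by
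$(0,1)$ and $(1,1)$ respectively.
\end{example}

\section{First Step: Bar Construction}
\label{sec:bar}

\subsection{Trivialization over a Simplex}

Let $Y$ be a simplicial sheaf with a left $G$-action. The bar construction
$N=B(\ast,G,Y)$ has $N_n=(G_n)^n\times Y_n$. Write $g_{i,j}=g_{i+1}\cdots g_j$,
with $g_{i,i}=1$. Then $\theta:[m]\to[n]$ acts by
\[
\theta^\ast(g_1,\dots,g_n;y)=
\bigl(\theta^\ast g_{\theta(0),\theta(1)},\dots,
\theta^\ast g_{\theta(m-1),\theta(m)};\
\theta^\ast(g_{\theta(m),n}\,y)\bigr).
\]
Forgetting $y$ gives a map $N\to BG=B(\ast,G,\ast)$. Its fibre over the
unique vertex of $BG$ is $Y$.

We assume that $G$ \emph{acts by equivalences}: for each $g:Z\to G$, the
self-map $(z,y)\mapsto(z,g(z)y)$ of $Z\times Y$ is a weak equivalence. This
holds for $Y=F$ by definition. It holds for $Y=G$ by Lemma~\ref{lem:eq}(ii),
since $Z\times G=\Eq_Z(Z\times F,Z\times F)$.

\begin{lemma}\label{lem:simplex}
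Let $N_\sigma$ be the pullback of $N$ along a simplex
$\sigma:U\times\Delta^n\to BG$. There is a map
$\chi_\sigma:U\times\Delta^n\times Y\to N_\sigma$ over $U\times\Delta^n$
which is a weak equivalence after every base change $Z\to U\times\Delta^n$.
\end{lemma}

\begin{proof}
Let $\sigma=(g_1,\dots,g_n)$. In degree $m$, source and target are both the
coproduct of copies of $U\times Y_m$ indexed by the maps $\theta:[m]\to[n]$.
On the summand $\theta$, let $\chi_\sigma$ be multiplication by
$\theta^\ast g_{\theta(m),n}$. This is a simplicial map because
$g_{i,j}\,g_{j,n}=g_{i,n}$.

We use induction on $n$. For $n=0$ the map is the identity. For $n>0$,
restriction to the last face gives a square
\[
\xymatrix{
U\times\Delta^{n-1}\times Y\ar[r]\ar[d] & N_{d_n\sigma}\ar[d]\\
U\times\Delta^n\times Y\ar[r]_-{\chi_\sigma} & N_\sigma.
}
\]
The summands outside this face are those with $\theta(m)=n$, and on them
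$\chi_\sigma$ is the identity. So the square is a pushout along a
monomorphism, and remains one after any base change. The top map is
multiplication by $d_ng_n$ followed by $\chi_{d_n\sigma}$, hence a weak
equivalence after any base change. Left properness gives the same for
$\chi_\sigma$.
\end{proof}

\subsection{The Universal Fibration}

Fix a weak equivalence $BG\to B$ with $B$ fibrant. The vertex of $BG$ gives
$B$ a base point, and $\pi_0B=\ast$.

\begin{lemma}\label{lem:fibre}
Let $Q\to B$ be a fibration. A map $h:N\to Q$ over $B$ is a weak equivalence
if and only if its restriction $Y\to Q_\ast$ is.
\end{lemma}

\begin{proof}
Assume that $h$ is a weak equivalence. The small object argument gives a
factorization $\ast\to P\to BG$ in which the first map is a transfinite
composite of pushouts of horn inclusions
$U\times\Lambda^n_k\to U\times\Delta^n$, and the second is a sectionwise Kan
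fibration. Consider the square
\[
\xymatrix{
Y\ar[r]\ar[d] & Q_\ast\ar[d]\\
N_P\ar[r] & Q_P.
}
\]
For each horn inclusion over $BG$, the monomorphism
$N_{U\times\Lambda^n_k}\to N_{U\times\Delta^n}$ is weakly equivalent to
$U\times\Lambda^n_k\times Y\to U\times\Delta^n\times Y$ by
Lemma~\ref{lem:simplex}, so it is a trivial cofibration. Since base change
preserves colimits, the left map is a trivial cofibration. By right
properness, the right map and $N\to Q_{BG}$ are weak equivalences. The bottom
map is the pullback of $N\to Q_{BG}$ along the sectionwise Kan fibration
$Q_P\to Q_{BG}$, so it is a weak equivalence by
Theorem~\ref{thm:model}(iii). Hence so is the top map.

Conversely, assume that $Y\to Q_\ast$ is a weak equivalence. Factor $h$ as a
weak equivalence $N\to Q'$ followed by a fibration $Q'\to Q$. By the first
part and 2-out-of-3, $Q'_\ast\to Q_\ast$ is a weak equivalence. As
$\pi_0B=\ast$, Lemma~\ref{lem:local} shows that $Q'\to Q$ is one too.
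\end{proof}

Now factor $B(\ast,G,F)\to B$ as a weak equivalence $B(\ast,G,F)\to W$
followed by a fibration $W\to B$. By Lemma~\ref{lem:fibre}, the induced map
$\rho:F\to W_\ast$ is a weak equivalence.

\begin{proposition}\label{prop:contractible}
The fibration $W\to B$ is locally trivial with fibre $F$, and
$\Prin(W)\to\ast$ is a trivial fibration.
\end{proposition}

\begin{proof}
Since $\rho$ is a point of $\Prin(W)$ and $\pi_0B=\ast$, the fibration
$\Prin(W)\to B$ is an epimorphism by (F3). So $W$ is locally trivial.

The simplicial sheaf $EG=B(\ast,G,G)$ is contractible. Indeed, consider the
category with objects $y\in G_m(U)$ and one arrow $gy\to y$ for each
$g\in G_m(U)$. It has the terminal object $1$. The resulting contraction of
its nerve is natural in $m$ and $U$, so it passes to the diagonal, which is
$EG$.

The action $G\times F\to F$ induces a map $EG\times F\to B(\ast,G,F)\to W$
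over $B$, that is, a map $EG\times F\to W_{EG}$ of fibrations over $EG$. Over
the vertex $1$ this map is $\rho$, so it is a weak equivalence by (F2). It
therefore defines a map
\[
h:EG\longrightarrow\Prin(W)
\]
over $B$. The restriction $G=\Eq_\ast(F,F)\to\Eq_\ast(F,W_\ast)$ of $h$ is
composition with $\rho$, a weak equivalence by Lemma~\ref{lem:eq}(ii). By
Lemma~\ref{lem:fibre} for $Y=G$, the map $h$ is a weak equivalence. So
$\Prin(W)$ is weakly contractible, and it is fibrant because $B$ is.
\end{proof}

\section{Second Step: Extension of Sections}
\label{sec:sections}

\subsection{The Sheaf of Classifying Maps}

For a fibration $E\to X$, put
\[
C(E)=\Eq_{X\times B}(E\times B,\,X\times W).
\]
A lift of $Z\to X$ to $C(E)$ is a pair $(f,e)$ consisting of a map $f:Z\to B$
and a weak equivalence $e:E_Z\to f^\ast W$ over $Z$.

\begin{proposition}\label{prop:sections}
If $E\to X$ is a locally trivial fibration with fibre $F$, then $C(E)\to X$
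is a trivial fibration.
\end{proposition}

\begin{proof}
The map is the composite of the fibrations $C(E)\to X\times B\to X$. Let
$Z=\Prin(E)$. Then $Z\to X$ is an epimorphism, and there is a tautological
weak equivalence $Z\times F\to E_Z$ over $Z$. By Lemma~\ref{lem:eq} and
Proposition~\ref{prop:contractible}, both maps in
\[
C(E)_Z=C(E_Z)\longrightarrow C(Z\times F)=Z\times\Prin(W)\longrightarrow Z
\]
are weak equivalences. Now apply Lemma~\ref{lem:local} to $C(E)\to X$,
regarded as a map of fibrations over $X$.
\end{proof}

\subsection{The Classification Theorem}

For $A\subseteq X$, let $[X,B]_A$ be the set of maps $X\to B$ sending $A$ to
the base point, modulo homotopy relative to $A$. For such a map $f$, we have
$(f^\ast W)_A=A\times W_\ast$. So $f^\ast W$ is rooted by
$\rho_A=\id_A\times\rho$.

\begin{theorem}\label{thm:classify}
For every simplicial sheaf $X$ and every $A\subseteq X$, the assignment
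$f\mapsto(f^\ast W,\rho_A)$ induces a natural bijection
\[
[X,B]_A\xrightarrow{\ \cong\ }\mathcal H(X,A;F).
\]
In particular, $\mathcal H(X,A;F)$ is a set.
\end{theorem}

\begin{proof}
(i) \emph{The map is well defined.} Let $k:X\times\Delta^1\to B$ be a
homotopy from $f$ to $f'$ relative to $A$, and put $E=f^\ast W$. The
fibrations $E\times\Delta^1$ and $k^\ast W$ agree over
$X\times\{0\}\cup A\times\Delta^1$. The inclusion of
$E\times\{0\}\cup E_A\times\Delta^1$ in $E\times\Delta^1$ is a trivial
cofibration, so this identification extends to a map
$E\times\Delta^1\to k^\ast W$ over $X\times\Delta^1$. By (F2) the extension
is a weak equivalence. Over $X\times\{1\}$ it gives a weak equivalence
$f^\ast W\to f'^\ast W$ which is the identity over $A$. Naturality is clear.

(ii) \emph{The map is surjective.} Given $(E,r)$, choose a homotopy inverse
$s$ of $r$ over $A$. The constant map $A\to B$ and the weak equivalence
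$\rho_As:E_A\to A\times W_\ast$ form a section of $C(E)$ over $A$. By
Proposition~\ref{prop:sections}, it extends to a section $(f,e)$ over $X$.
Then $e_Ar=\rho_Asr\simeq\rho_A$, so $(E,r)$ is equivalent to
$(f^\ast W,\rho_A)$.

(iii) \emph{The map is injective.} Let $e:f^\ast W\to f'^\ast W$ be a weak
equivalence over $X$ with $e_A\rho_A\simeq\rho_A$. Then $(f,\id)$ and
$(f',e)$ are sections of $C(f^\ast W)$. Since $\rho_A$ is a homotopy
equivalence over $A$, there is a homotopy over $A$ from $\id$ to $e_A$. By
(F2), this homotopy is a weak equivalence over $A\times\Delta^1$. Paired with
the constant map to $B$, it joins the two sections over $A$. We obtain a
square
\[
\xymatrix{
X\times\partial\Delta^1\cup A\times\Delta^1\ar[r]\ar[d] & C(f^\ast W)\ar[d]\\
X\times\Delta^1\ar[r]\ar@{.>}[ur] & X,
}
\]
which has a lift by Proposition~\ref{prop:sections}. The projection of the
lift to $B$ is a homotopy from $f$ to $f'$ relative to $A$.
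\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A fibrant replacement $F\to F'$ changes neither classification problem.
Indeed, it remains a weak equivalence after taking the product with
$U\times\Delta^n$, by Theorem~\ref{thm:model}(i) and (iii). It also induces a
bijection on homotopy classes of maps into the fibrant object $E_\ast$. So we
may assume that $F$ is fibrant.

Every object is cofibrant, and $B$ is a pointed fibrant model of
$B(\ast,\haut(F),\ast)$. Hence $[X,B]_\ast$ and $[X,B]_\emptyset$ are the
sets of morphisms $X\to B(\ast,\haut(F),\ast)$ in the pointed and the
unpointed homotopy category. In view of Lemma~\ref{lem:compare}, part (i) is
the case $A=\ast$ of Theorem~\ref{thm:classify}, and part (ii) is the case
$A=\emptyset$.
\end{proof}

\end{document}
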